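\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\medskip}
\def\refpp#1{(\ref{#1})}
\def\a{\alpha}
\def\b{\beta}
\def\ep{\varepsilon}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\MM{{\mathbb M}}
\def\la{\langle}
\def\ra{\rangle}
\def\vac{{\bf 1}}
\def\vnat{V^\natural}
\def\gV{{}^gV}
\def\Th{\mathit{Th}}
\def\fd{{\mathfrak d}}
\def\fe{{\mathfrak e}}
\def\fh{{\mathfrak h}}
\def\fs{{\mathfrak s}}
\def\fw{{\mathfrak w}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

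\begin{document}

\begin{center}
{\Large\bf An application of the Leech lattice to modular moonshine and the embedding of the Thompson group in $E_8(3)$}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $g$ be an element of class $3C$ in the Monster. Borcherds and Ryba conjectured, and Griess and Lam proved, that the modular moonshine vertex algebra $\gV$ becomes the $E_8$ lattice vertex algebra over $\FF_3$ when its degrees are divided by 3. It follows that the Thompson group embeds in $E_8(3)$.

We give a simpler proof. The subalgebra of $\gV$ fixed by an involution can be read off from the Leech lattice, and it has type $D_8$. A short calculation with weights then forces the whole algebra to have type $E_8$. We use no fusion rules, simple current extensions or classification theorems for vertex operator algebras.
\end{abstract}

\tableofcontents

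\begin{center}
{\bf\Large Table of Notations}

\medskip
\small
\begin{tabular}{|c|c|c|}
\hline
{\bf Notation} & {\bf Explanation} & {\bf Defined in}\\
\hline\hline
$(a|b)$ & invariant form on the degree 1 Lie algebra & \refpp{defva}\\ \hline
$R$, $\nu$, $\hat H(A)$ & $\ZZ[1/2]$, $1+g+g^2$, $A^g/\nu(A)$ & \refpp{tate}\\ \hline
$A^\flat$ & $A$ with its degrees divided by 3 & \refpp{flat}\\ \hline
$IV_L$, $RV_L$ & standard forms of $V_L$ over $\ZZ$ and $R$ & \refpp{lattice}\\ \hline
$\theta$ & standard lift of $-1$ & \refpp{lattice}\\ \hline
$E$, $D$ & root lattices of types $E_8$, $D_8$ & \refpp{e8}\\ \hline
$\Phi$, $\Delta$ & roots of $D$, remaining roots of $E$ & \refpp{e8}\\ \hline
$k$, $U$, $U_k$ & $\overline{\FF}_3$, $IV_E/3IV_E$, $k\otimes U$ & \refpp{e8}\\ \hline
$\fe=\fd\oplus\fs$ & Lie algebra of type $E_8$ over $k$ & \refpp{e8}\\ \hline
$V$, $z$ & $R$-form of $\vnat$, an involution of the Monster & \refpp{moon}\\ \hline
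$\gV$, $W$ & $\hat H(V)$, $(\gV)^\flat$ & \refpp{moon}, \refpp{W}\\ \hline
$\fw=\fd\oplus\fw^-$ & the Lie algebra $k\otimes W_1$ & \refpp{w}\\ \hline
\end{tabular}
\end{center}

\section{Introduction}

Modular moonshine \cite{BR} attaches vertex algebras (VAs) of characteristic $p$ to certain elements of prime order $p$ in the Monster $\MM$. An element $g$ of class $3C$ gives a VA $\gV$ over $\FF_3$. It is acted on by the Thompson group $\Th\cong C_\MM(g)/\la g\ra$, also called $F_3$. Borcherds and Ryba showed that $\gV$ has the graded dimension of the $E_8$ lattice VA with all degrees tripled, and they conjectured that the two are isomorphic after this change of degrees. Griess and Lam \cite[Section 7]{GL} proved the conjecture. They deduced the embedding $\Th\le E_8(3)$, which Thompson and Smith had found with the help of a computer \cite{Sm}. We prove the same two results, \refpp{main} and \refpp{embed}, by a more elementary route.

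The proof in \cite{GL} is the only earlier one that we know. It starts from the construction of the Moonshine vertex operator algebra (VOA) $\vnat$ as an extension of $(V_{\sqrt2E_8}^+)^{\otimes3}$, due to Miyamoto \cite{Mi} and Shimakura \cite{Shi}. It depends on the $2^{10}$ irreducible modules for $V_{\sqrt2E_8}^+$ and their fusion rules, on the conjugacy of all full subalgebras of this shape in $\vnat$, and on the uniqueness of the holomorphic VOA of rank 8. It must also match the $\ZZ[1/2]$-form of $\vnat$ with tensor cubes of forms of 32 of these modules.

None of this is needed here. We work with the lattice half $V_\Lambda^+$ of the original construction \cite{FLM}, and never compute a product in the twisted half. There are three steps.
\begin{enumerate}
\item The Leech lattice $\Lambda$ and $E_8^3$ agree after 2 is inverted, and a cyclic shift has the same fixed vectors in both. Their VAs therefore have the same Tate cohomology. This identifies the subalgebra of $\gV$ fixed by an involution \refpp{even}.
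\item The Lie algebra $\gV_3$ is thus the sum of an algebra of type $D_8$ and a module of dimension 128. Root elements have square zero on this module, which forces it to be a half-spin module. So $\gV_3$ has type $E_8$ \refpp{liealg}.
\item The $E_8$ lattice VA is determined by its Lie algebra, with the invariant form, and its graded dimension \refpp{degree1}.
\end{enumerate}

Several ideas come from earlier work. The cubing map, the change of degrees and the use of Lang's theorem are taken from \cite{GL}. We apply the cubing map only to a lattice VA and reprove what we use. The use of a commuting involution to pass to the Leech lattice goes back to \cite{BR}. Discarding free orbits, as in \refpp{local}, is the basic device of Smith theory; see \cite{TV}. Step 3 is a variant of the identification of modular lattice VAs with simple affine VAs of level one by Mu and Zhao \cite{MZ}, who also use the relation $e_{-1}e=0$ to study modules. The description of $E_8$ as $D_8$ plus a half-spin module is classical. The substantial results that we quote are stated in \refpp{known}, \refpp{moon} and \refpp{leech}.

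\section{Graded VAs and Tate cohomology}

\begin{de}\label{defva}
A VA over a commutative ring has products $a_nb$, for $n\in\ZZ$, which satisfy the usual truncation and vacuum axioms and the Borcherds identity
\begin{equation}\label{B}\tag{B}
\sum_{i\ge0}\binom mi(a_{q+i}b)_{m+n-i}
=\sum_{i\ge0}(-1)^i\binom qi\big(a_{m+q-i}b_{n+i}-(-1)^qb_{n+q-i}a_{m+i}\big).
\end{equation}
We call a VA $A$ \emph{graded} if $A=\bigoplus_{n\ge0}A_n$, the vacuum $\vac$ is a basis of $A_0$, and $a_mb\in A_{r+s-m-1}$ for $a\in A_r$, $b\in A_s$. Isomorphisms of graded VAs preserve degrees.

Over a field of characteristic 3, the formulas $[a,b]=a_0b$ and $(a|b)\vac=a_1b$ make $A_1$ a Lie algebra with a symmetric invariant form. Taking $q=0$ in \eqref{B} gives
\begin{equation}\label{A}\tag{A}
[a_m,b_n]=[a,b]_{m+n}+m(a|b)\delta_{m+n,0}\qquad(a,b\in A_1).
\end{equation}
An isomorphism of Lie algebras is \emph{isometric} if it preserves these forms.
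\end{de}

\begin{nota}\label{tate}
Let $R=\ZZ[1/2]$. If $g$ is an automorphism of order 3 of a graded VA $A$ over $R$, put $\nu=1+g+g^2$ and $\hat H(A)=A^g/\nu(A)$. Since $\nu(A)$ is an ideal of $A^g$ containing $3A^g$, this is a graded VA over $\FF_3$.
\end{nota}

\begin{lem}\label{flat}
Let $A$ be a graded VA over $\FF_3$ with $A_n=0$ unless $3\mid n$. Give $A_{3n}$ degree $n$ and take $a_{3n+2}b$ as the new $n$-th product; that is, replace $Y(a,t)$ by $Y(a,t^{1/3})$. The result is a graded VA, which we denote by $A^\flat$.
\end{lem}

\pf
The grading shows that $a_m=0$ unless $m\equiv2\pmod 3$. Replace $(m,n,q)$ by $(3m+2,3n+2,3q)$ in \eqref{B}. Only the terms with $i=3j+2$ survive on the left, and only those with $i=3j$ on the right. Modulo 3 we have $\binom{3m+2}{3j+2}\equiv\binom mj$ and $\binom{3q}{3j}\equiv\binom qj$, since $(1+t)^3\equiv1+t^3$. This gives \eqref{B} for the new products. The other axioms are immediate.
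\eop

\begin{lem}[cf.\ {\cite[Section 7]{GL}}]\label{cube}
Let $A$ be a graded VA over $R$ with each $A_n$ free, and let $g$ permute the factors of $A^{\otimes3}$ cyclically. Then $a\mapsto a\otimes a\otimes a$ induces an isomorphism $A/3A\to\hat H(A^{\otimes3})^\flat$.
\end{lem}

\pf
Choose a homogeneous basis $\{b^i\}$ of $A$. Then $g$ permutes the product basis of $A^{\otimes3}$ and fixes only the cubes $(b^i)^{\otimes3}$. These therefore give a basis of $\hat H(A^{\otimes3})$. In the expansion of $(\sum r_ib^i)^{\otimes3}$ the mixed terms add up to a norm, and $r_i^3\equiv r_i\pmod3$. So cubing induces a linear bijection which triples degrees. Finally,
\[
(a^{\otimes3})_{3n+2}\,b^{\otimes3}=\sum_{i+j+l=3n}a_ib\otimes a_jb\otimes a_lb\equiv(a_nb)^{\otimes3}\pmod{\nu(A^{\otimes3})},
\]
because the triples other than $(n,n,n)$ fall into orbits of length 3.
\eop

\section{The VA of type $E_8$ in characteristic 3}

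\begin{nota}\label{lattice}
Let $L$ be a positive definite even lattice. Let $\hat L$ be its central extension by $\pm1$ with commutator map $(-1)^{(\a,\b)}$, which is unique up to isomorphism \cite[Chapter 5]{FLM}. Choose an element $e^\a\in\hat L$ over each $\a\in L$. The group $O(\hat L)=\Hom(L,\pm1).O(L)$ acts on the lattice VOA $V_L$. It contains the central involution $\theta:e^\a\mapsto(-1)^{(\a,\a)/2}(e^\a)^{-1}$, which lifts $-1$.

Let $S_L$ be the ring generated by the coefficients of the series
\[
s_\a(t)=\exp\Big(\sum_{n>0}\frac{\a(-n)}nt^n\Big),\qquad\a\in L.
\]
The standard integral form of $V_L$ is $IV_L=\bigoplus_{\a\in L}S_L\otimes e^\a$ \cite{DG}. We put $RV_L=R\otimes IV_L$.
\end{nota}

\begin{nota}\label{e8}
Let $\ep_1,\dots,\ep_8$ be an orthonormal basis of $\RR^8$. Let $\Phi=\{\pm\ep_i\pm\ep_j\mid i\ne j\}$, and let $\Delta$ consist of the 128 vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Then $\Phi$ spans the $D_8$ lattice $D$, and $\Phi\cup\Delta$ spans the $E_8$ lattice $E$. Put
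\[
U=IV_E/3IV_E,\qquad k=\overline{\FF}_3,\qquad U_k=k\otimes U.
\]
The Lie algebra $U_1$ is the Chevalley algebra of type $E_8$ over $\FF_3$. Write $\fe=k\otimes U_1=\fd\oplus\fs$, where
\[
\fh=k\otimes E=k^8,\qquad\fd=\fh\oplus\bigoplus_{\a\in\Phi}ke^\a,\qquad\fs=\bigoplus_{\mu\in\Delta}ke^\mu.
\]
The subalgebra $\fd$ has type $D_8$, its center is 0, and the form is nondegenerate on $\fd$ and on $\fs$. Let $\sigma$ be the automorphism of $U_k$ which acts as $1$ on the summands indexed by $D$ and as $-1$ on the others. Its fixed points in degree 1 form $\fd$.
\end{nota}

\begin{thm}\label{known}
{\rm(i) \cite[Theorem 3.3, Proposition 3.6]{DG}.} The VA $IV_E$ is generated by its degree 1 component. It carries a bilinear form for which the homogeneous components are unimodular and mutually orthogonal, and $\la a_nu,v\ra=-\la u,a_{-n}v\ra$ whenever $a$ has degree 1.

{\rm(ii) \cite{St}.} We have $\Aut(U_1)=E_8(3)$, and $G:=\Aut(\fe)$ is the connected algebraic group $E_8(k)$. In particular, $G$ preserves the form $(\ |\ )$.

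{\rm(iii) \cite{Bo}.} Every semisimple element of $G$ is conjugate into the maximal torus $\Hom(E,k^\times)$. If $F$ is the Frobenius endomorphism of $G$, then $y\mapsto yF(y)^{-1}$ maps $G$ onto $G$ (Lang's theorem).
\end{thm}

\begin{prop}\label{degree1}
Let $A$ be a graded VA over $\FF_3$ with $\dim A_n=\dim U_n$ for all $n$. Every isometric isomorphism $A_1\to U_1$ extends uniquely to an isomorphism $A\to U$. The same holds over $k$, with $U_k$ in place of $U$.
\end{prop}

\pf
Identify $A_1$ with $U_1$. By \eqref{A}, both $A$ and $U$ are modules of level one for the same affine Lie algebra. Let $M$ be the universal such module generated by a vector $\vac$ with $a_n\vac=0$ for $n\ge0$. It is graded, with $\dim M_0=1$, and there are graded module maps $p:M\to A$ and $q:M\to U$ fixing $\vac$. By \refpp{known}(i), $q$ is onto.

The submodule $q(\ker p)$ is graded and is zero in degree 0. It is therefore orthogonal to $\vac$, and so to the module $U$ which $\vac$ generates. Hence $q(\ker p)=0$, and $q$ induces a surjection $p(M)\to U$. By dimensions, $p(M)=A$ and this map is bijective. It commutes with all $a_n$ for $a\in A_1$. Since $A_1$ generates $A$, it preserves all products by \eqref{B} with $m=0$, and it is unique.
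\eop

\begin{coro}\label{descent}
Let $A$ be a graded VA over $\FF_3$ with $\dim A_n=\dim U_n$ for all $n$. If $k\otimes A_1$ is isometrically isomorphic to $\fe$, then $A\cong U$.
\end{coro}

\pf
Identify $k\otimes A_1$ with $\fe$. Let $\varphi$ and $\varphi'$ be the semilinear Frobenius automorphisms of $\fe$ with fixed points $U_1$ and $A_1$. Then $\varphi'\varphi^{-1}\in G$, and $F(y)=\varphi y\varphi^{-1}$ for $y\in G$. Lang's theorem gives $y\in G$ with $\varphi'=y\varphi y^{-1}$. So $y$ maps $U_1$ isometrically onto $A_1$, and \refpp{degree1} applies.
\eop

\begin{coro}\label{conj}
The graded VAs $(U_k)^\theta$ and $(U_k)^\sigma$ are isomorphic.
\end{coro}

\pf
On $\fe$, the involution $\theta$ negates $\fh$ and interchanges opposite root spaces, so its fixed space has dimension 120. By \refpp{known}(iii), it is conjugate in $G$ to a character $\a\mapsto(-1)^{(v,\a)}$ with $v\in E\setminus2E$. The Weyl group has two orbits on the nonzero classes of $E/2E$, represented by a root and by $2\ep_1$. The fixed spaces have dimensions 136 and 120, and $v=2\ep_1$ gives $\sigma$. So $\theta$ and $\sigma$ are conjugate in $G$. By \refpp{degree1}, they are conjugate in $\Aut(U_k)$.
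\eop

\section{Modular moonshine and the Leech lattice}

\subsection{Results of Frenkel--Lepowsky--Meurman and Borcherds--Ryba}

\begin{thm}\label{moon}
{\rm(i) \cite[Chapters 10, 12]{FLM}.} There is an involution $z\in\MM$ with $(\vnat)^z=V_\Lambda^\theta$, and $C_\MM(z)/\la z\ra$ acts on this subalgebra as $O(\hat\Lambda)/\la\theta\ra$. Put $H=\CC\otimes\Lambda$. As a module for $C_\MM(z)$, the space $\vnat_2$ is the direct sum of $S^2(H)$, a monomial module with lines indexed by the pairs $\pm\lambda$ of vectors of norm 4, and a tensor product $H\otimes T$ with $\dim T=2^{12}$.

{\rm(ii) \cite{Atlas}.} Elements of the classes $3A$, $3B$, $3C$ have traces $783$, $54$, $0$ on $\vnat_2$. For $g$ in $3C$, the group $C_\MM(g)/\la g\ra$ is the nonabelian simple group $\Th$.

{\rm(iii) \cite[Theorem 3.2 and its proof]{BR}.} The form $(RV_\Lambda)^\theta$ of $V_\Lambda^\theta$ extends to an $\MM$-invariant $R$-form $V=\vnat[1/2]$ of $\vnat$, with $V^z=(RV_\Lambda)^\theta$.

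{\rm(iv) \cite[Corollary 4.8]{BR}.} For $g$ in $3C$, put $\gV=V^g/\nu(V)$. Then $\gV_n=0$ unless $3\mid n$, and $\dim\gV_{3n}=\dim U_n$.
\end{thm}

\begin{nota}\label{W}
Put $W=(\gV)^\flat$. The group $\Th$ acts on $W$ by automorphisms. Up to isomorphism, $W$ does not depend on the choice of $g$ in its class.
\end{nota}

\subsection{A convenient $3C$ element}

\begin{nota}\label{leech}
We use the following description of the Leech lattice \cite{LM}. There is a second copy $E'$ of the $E_8$ lattice in $\RR^8$ such that $J:=E\cap E'$ equals $2(E+E')$, and
\[
\Lambda=\{(a+b_1,\,a+b_2,\,a+b_3)\mid a\in E,\ b_i\in E',\ b_1+b_2+b_3\in J\}.
\]
The cyclic shift of the three coordinates preserves $\Lambda$. Lift it to an element of order 3 in $O(\hat\Lambda)$, and then, by \refpp{moon}(i), to an element of order 3 in $C_\MM(z)$. We write $g$ for all three.

A vector as above is fixed by $g$ exactly when $b_1=b_2=b_3$. Then $3b_1\in J$ and $2b_1\in J$, so $b_1\in E$. Hence
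\[
\Lambda^g=\{(a,a,a)\mid a\in E\}=(E^3)^g.
\]
\end{nota}

\begin{lem}\label{3C}
The element $g\in\MM$ lies in class $3C$.
\end{lem}

\pf
Both $g$ and $g^2$ have trace 0 on $H$, so $g$ has trace 0 on $S^2(H)$ and on $H\otimes T$. Since $g$ has odd order and $\Lambda^g$ has minimum norm 6, no pair $\pm\lambda$ of norm 4 vectors is fixed. So $g$ has trace 0 on $\vnat_2$.
\eop

\subsection{The fixed points of $z$ on $W$}

\begin{lem}\label{local}
Let $g\in O(\hat L)$ have order 3, and let $K$ be a $g$-invariant sublattice of $L$ which contains $2L$ and $L^g$. The inclusion $RV_K\subset RV_L$ induces an isomorphism $\hat H(RV_K)\cong\hat H(RV_L)$.
\end{lem}

\pf
We have $s_\a(t)=s_{2\a}(t)^{1/2}$, and the series $(1+t)^{1/2}$ has coefficients in $R$. So $R\otimes S_L=R\otimes S_K$, and
\[
RV_L=RV_K\oplus\bigoplus_{\a\in L\setminus K}R\otimes S_L\otimes e^\a.
\]
The summands indexed by $L\setminus K$ are permuted freely by $\la g\ra$. Every fixed vector in their sum is therefore a norm.
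\eop

\begin{prop}\label{even}
The graded VAs $W^z$ and $U^\theta$ are isomorphic.
\end{prop}

\pf
Put $K=\Lambda\cap E^3$. It contains $J^3$, hence $2\Lambda$ and $2E^3$. It also contains $\Lambda^g=(E^3)^g$. Let $g$ act on $RV_{E^3}=(RV_E)^{\otimes3}$ by permuting the factors.

The preimages of $K$ in $\hat\Lambda$ and in $\widehat{E^3}$ have the same commutator map, so we may identify them. We then have two lifts of order 3 of the cyclic shift to $\hat K$. By Sylow's theorem they are conjugate under the 2-group $\Hom(K,\pm1)$, so we may choose the identification to make them equal. Any such identification respects $\theta$, by its definition. Now \refpp{local} and \refpp{cube} give isomorphisms
\[
\hat H(RV_\Lambda)^\flat\cong\hat H(RV_K)^\flat\cong\hat H\big((RV_E)^{\otimes3}\big)^\flat\cong U,
\]
all of which commute with $\theta$. Since 2 is invertible in $R$, taking fixed points of an involution that commutes with $g$ commutes with $\hat H$. By \refpp{moon}(iii),
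\[
W^z=\hat H(V^z)^\flat=\hat H\big((RV_\Lambda)^\theta\big)^\flat\cong U^\theta.
\]
\eop

\section{The Lie algebra $\gV_3$ and an embedding of $\Th$ into $E_8(3)$}

\begin{nota}\label{w}
By \refpp{even} and \refpp{conj}, we may identify $k\otimes W^z$ with $(U_k)^\sigma$. The Lie algebra $\fw=k\otimes W_1$ is then the orthogonal sum $\fd\oplus\fw^-$ of the eigenspaces of $z$, and $\dim\fw^-=248-120=128$. We identify $\fh=k^8$ with its dual by means of the form.
\end{nota}

\subsection{The weights of $\fw^-$}

\begin{lem}\label{radical}
The form on $\fw$ is nondegenerate, and the center of $\fw$ is $0$.
\end{lem}

\pf
Let $X$ be the radical or the center. It is invariant under $\Th$ and meets $\fd$ in 0, so $z$ acts on it as $-1$. If $X\ne0$, the simple group $\Th$ acts faithfully on $X$. Then $z$ is central in $\Th$, which is impossible.
\eop

\begin{lem}\label{sl2}
The module $\fw^-$ is a direct sum of weight spaces $\fw^-_\mu$ for $\fh$, with $\mu\in\FF_3^8$. For $\a\in\Phi$, the map $\ad e^\a$ is injective on $\fw^-_\mu$ if $(\mu,\a)=-1$ in $\FF_3$, and is zero on it otherwise. The dimension of $\fw^-_\mu$ is constant on each orbit of the Weyl group of $D_8$.
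\end{lem}

\pf
Let $a=e^\a$. In the lattice VA, $Y(a,t)a$ is divisible by $t^2$, so $a_{-1}a=0$. Let $x\in\fw^-$. Then $a_ix=0$ for $i\ge1$, since $z$ is trivial on $W_0$. So \eqref{B} gives
\[
0=(a_{-1}a)_1x=\sum_{i\ge0}(a_{-1-i}a_{1+i}+a_{-i}a_i)x=a_0a_0x.
\]
Let $e,f,h$ be the operators on $\fw^-$ given by the standard triple $e^\a,\pm e^{-\a},\a$. We have shown that $e^2=f^2=0$. Now $0=[e^2,f]=eh+he$ and $he-eh=2e$, so $he=e=-eh$. Similarly $hf=-f$. Since $h=ef-fe$, we get $h^2=ef+fe$ and $h^3=h$. Thus $h$ is diagonalizable over $\FF_3$, and the first assertion follows.

Suppose that $x\ne0$ and $hx=cx$. From $eh=-e$ we see that $ex=0$ unless $c=-1$. Likewise $fx=0$ unless $c=1$. If $c=-1$, then $-x=hx=-fex$, so $ex\ne0$. This is the second assertion. If $(\mu,\a)=-1$, then $e$ and $f$ give injections in both directions between $\fw^-_\mu$ and $\fw^-_{\mu+\a}$, and $\mu+\a$ is the reflection of $\mu$ in $\a$. The last assertion follows.
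\eop

\begin{lem}\label{weights}
The weights of $\fw^-$ have multiplicity 1. They form one of the two Weyl group orbits, each of length 128, on the vectors of $\FF_3^8$ with no zero coordinate.
\end{lem}

\pf
Let $\mu$ be a weight with exactly $r$ nonzero coordinates, and let $0\ne x\in\fw^-_\mu$.

Suppose that $r=0$. Then $[\fd,x]=0$ by \refpp{sl2}. For $y\in\fw^-$ and $a\in\fd$ we get $(a|[x,y])=([a,x]|y)=0$, so $[x,y]=0$. Thus $x$ is central, contrary to \refpp{radical}.

Suppose that $2\le r\le7$. Using the Weyl group, we may take $\mu=(1,1,0,\dots)$. By \refpp{sl2}, the root elements for $\ep_1+\ep_3$ and $\ep_2-\ep_3$ both kill $x$. So does their commutator $\pm e^{\ep_1+\ep_2}$. But $(\mu,\ep_1+\ep_2)=-1$ in $\FF_3$, contrary to \refpp{sl2}.

Suppose that $r=1$ for every weight. Then the 16 weights $\pm\ep_i$ each have multiplicity 8. Let $x,x'\in\fw^-_\mu$ be linearly independent, and use \refpp{radical} to choose $y\in\fw^-_{-\mu}$ with $(x|y)=1$. Invariance of the form gives $[x,y]=\mu$ and $[x',y]=(x'|y)\mu$ in $\fh$. Also $[x,x']=0$, because $2\mu$ is not a weight of $\fd$. By the Jacobi identity,
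\[
x'=[[x,y],x']=[[x',y],x]=(x'|y)x,
\]
a contradiction.

So some weight has $r=8$. Its orbit has length $128=\dim\fw^-$.
\eop

\begin{prop}\label{liealg}
There is an isometric isomorphism $\fe\to\fw$.
\end{prop}

\pf
One of the two orbits in \refpp{weights} is the reduction of $\Delta$ modulo 3. Changing the sign of a coordinate interchanges the orbits, and it lifts to an isometric automorphism of $\fd$ which permutes the root spaces. So we may assume that the weights of $\fw^-$ are given by $\Delta$.

Each of $\fs$ and $\fw^-$ is now a sum of lines indexed by $\Delta$, with distinct weights. For $\mu\in\Delta$ and $\a\in\Phi$, the integer $(\mu,\a)$ is $0$ or $\pm1$. Hence, in both modules, $e^\a$ maps line $\mu$ onto line $\mu+\a$ if this integer is $-1$, and kills it otherwise. As $\Delta$ is a single orbit, both modules are irreducible.

Let $v\in\fs$ and $v'\in\fw^-$ span the lines of the highest weight in $\Delta$. Positive root elements kill both. So the submodule of $\fs\oplus\fw^-$ generated by $(v,v')$ is spanned by $(v,v')$ and vectors of lower weight in $\Delta$. It is therefore proper. Since it projects onto both summands, it is the graph of a $\fd$-isomorphism $\psi:\fs\to\fw^-$.

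Both modules carry nondegenerate invariant forms. By Schur's lemma, we may rescale $\psi$ to be an isometry. In both Lie algebras, the bracket of two odd elements $x,y$ lies in $\fd$ and is determined by $(a|[x,y])=([a,x]|y)$ for $a\in\fd$. So $\mathrm{id}\oplus\psi$ is an isometric isomorphism.
\eop

\subsection{The isomorphism and the embedding}

The result in \cite{GL} is stated for the positive definite form
\[
\tilde V_{E_8}[1/2]=(RV_E)^+\oplus\sqrt{-1}\,(RV_E)^-,
\]
where the signs refer to eigenspaces of $\theta$. The conjecture of Borcherds and Ryba concerns the standard form. We treat both.

\begin{thm}\label{main}
Let $g$ be an element of class $3C$ in $\MM$. Give $\gV$ the vertex operators $Y(a,t^{1/3})$ and divide its degrees by 3. Then there are isomorphisms of graded VAs over $\FF_3$,
\[
\gV\;\cong\;IV_{E_8}/3IV_{E_8}\;\cong\;\tilde V_{E_8}[1/2]\big/3\tilde V_{E_8}[1/2].
\]
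In particular, the component $\gV_3$ in the original grading is the Chevalley Lie algebra of type $E_8$ over $\FF_3$.
\end{thm}

\pf
By \refpp{3C}, we may take $g$ as in \refpp{leech}. By \refpp{moon}(iv) and \refpp{liealg}, the VA $W$ satisfies the hypotheses of \refpp{descent}. So $W\cong U$.

The forms $\tilde V_{E_8}[1/2]$ and $RV_E$ become isomorphic over $R[\sqrt{-1}]$. Their reductions modulo 3 therefore become isomorphic over $\FF_9$, and \refpp{descent} applies again.
\eop

\begin{rem}
In \cite{GL} the isomorphism is a particular map $\eta$, defined by means of the subalgebra $(V_{\sqrt2E_8}^+)^{\otimes3}$, which plays no part here. By \refpp{degree1} and \refpp{known}(ii), the graded automorphism group of $U$ is $E_8(3)$. So any two isomorphisms as in \refpp{main} differ by an element of $E_8(3)$.
\end{rem}

\begin{coro}\label{embed}
The Thompson group $\Th$ is isomorphic to a subgroup of $E_8(3)$.
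\end{coro}

\pf
The group $\Th$ acts on the Lie algebra $W_1\cong U_1$, whose automorphism group is $E_8(3)$. The action is nontrivial, since $z$ fixes only 120 of the 248 dimensions. As $\Th$ is simple, the action is faithful.
\eop

\end{document}
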